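# Minimax Regret for Stopping and Search: Prophets and Pandora's Box with Bandit Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *prophet inequality* and *Pandora's box* problems are the basic models of optimal stopping and costly search over $n$ independent random values. Gatmiry, Kesselheim, Singla, and Wang studied how to learn them over $T$ rounds when the distributions are unknown and only the final payoff of each round is observed. Their work leaves the regret between $\sqrt T$ and $n^3\sqrt T$ for the first problem, and between $\sqrt{nT}$ and $n^{5.5}\sqrt T$ for the second. We close both gaps. For learners playing threshold rules, the minimax regret is $\widetilde\Theta(\min\{n\sqrt T,T^{2/3}\})$ for the prophet inequality and $\widetilde\Theta(\min\{n\sqrt T,T\})$ for Pandora's box. When $T\ge n^6$, the latter rate remains tight even if arbitrary adaptive search rules are allowed. We also show that an $\epsilon$-optimal stopping rule can be learned from $\widetilde O(\epsilon^{-2})$ payoffs, with only polylogarithmic dependence on $n$. Our approach builds on the jump identification and optimistic shrinking technique that Bacchiocchi, Castiglioni, Marchesi, and Gatti developed for one-dimensional bandits.

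## 1 Introduction

Many economic decisions come down to choosing *when to stop*. In the *prophet inequality* problem, $n$ random offers arrive in a fixed order, and each must be accepted or lost on the spot. This models, for instance, allocating an item through posted prices so as to maximize welfare. In *Pandora's box* [Wei79], a searcher pays to inspect $n$ alternatives in an order of their choice and keeps the best one found.

With *known* distributions, both problems are solved by simple threshold rules. With *unknown* distributions, the thresholds must be learned from experience. The most demanding version of this task is the one with *bandit feedback*, in which the learner sees its payoff and nothing else. This paper determines the cost of learning under such feedback.

### 1.1 Regret Minimization for Stopping and Search

The bandit versions of both problems were introduced by Gatmiry et al. [GKSW24]. In each of $T$ rounds, the learner commits to a rule, the rule is run on fresh values, and the learner observes one number. It does not see the rejected values, nor which box was selected.

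The expected payoff is neither concave nor continuous in the thresholds. Nevertheless, [GKSW24] obtain $\widetilde O(\mathrm{poly}(n)\sqrt T)$ regret. They remark that their factor $n^3$ for the prophet inequality can be improved, while their lower bounds already hold under full feedback. To our knowledge, the correct dependence on $n$ has remained open for both problems. It was not even known whether bandit feedback is harder than full feedback.

### 1.2 Our Results and Techniques

Throughout, $\widetilde O$ and $\widetilde\Theta$ hide factors polylogarithmic in $nT$.

**Theorem 1.1.** *For $n\ge3$, the minimax regret under bandit feedback is $\widetilde\Theta(\min\{n\sqrt T,T^{2/3}\})$ for the prophet inequality and $\widetilde\Theta(\min\{n\sqrt T,T\})$ for Pandora's box.*

| | Prophet inequality | Pandora's box |
|---|---|---|
| [GKSW24], upper bound | $O(n^3\sqrt T\log T)$ | $O(n^{5.5}\sqrt T\log T)$ |
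| [GKSW24], lower bound | $\Omega(\sqrt T)$ | $\Omega(\sqrt{nT})$ |
| **This paper** | $\widetilde\Theta(\min\{n\sqrt T,T^{2/3}\})$ | $\widetilde\Theta(\min\{n\sqrt T,T\})$ |

*Table 1: Regret bounds under bandit feedback.*

Our starting point is the method of Bacchiocchi et al. [BCMG25] for *bandits with monotone jumps*. It uses bisection to locate only those increases of a monotone function that exceed the current accuracy. It then shrinks the action space through optimistic estimates and halves the accuracy. We use both steps.

- **Finding jumps.** The value of continuing from box $i$ is monotone in $i$. We locate its increases by bisection over the *box indices*, and we use one optimistic threshold between consecutive increases. This determines all optimal thresholds within $w$ in $\widetilde O(w^{-2})$ rounds.
- **Shrinking.** Once the thresholds are localized, the expected payoff is linear in $n+1$ unknowns up to an error of order $n/\sqrt T$. Shrinking over epochs would normally amplify this error by $\sqrt n$. We avoid the loss by showing that the error is itself an inner product of short vectors.

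Two limits of the result should be noted. First, our $\widetilde O(T^{2/3})$ algorithm runs in polynomial time, but the $\widetilde O(n\sqrt T)$ algorithms enumerate exponentially many actions, unlike those of [GKSW24]. Second, if Pandora's learner may use arbitrary adaptive search rules instead of thresholds, we prove tightness only for $T\ge n^6$.

### 1.3 Related Works

**Learning to stop and search.** The closest work is [GKSW24]. From it we take the idea of first drawing about $\sqrt T$ samples per box, so that products of two estimation errors become negligible. Later work assumes that *all inspected values* are observed [AGN24, HG26, ZN26]. In that model, Liu et al. [LCW+25] obtain $\widetilde O(\sqrt{nT})$ regret for both problems, and Wang [Wan26] obtains $\widetilde O(\sqrt T)$ for the prophet inequality. Our lower bounds separate bandit feedback from that model. Jin et al. [JKMS24] learn an $\epsilon$-optimal stopping rule from about $\epsilon^{-2}$ samples of the *entire* value vector. We match this bound, up to logarithms, with one payoff per round.

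**Monotone functions and dyadic estimation.** The results of [BCMG25] concern one-dimensional action spaces, with applications to linear contracts and pricing. Our estimates of continuation values allocate samples to dyadic blocks in proportion to their variance. Dai, Lin, and Slivkins [DLS26] use this device to learn a distribution function from interval queries. The dyadic factorization in Lemma 3.6 is a weighted form of the binary mechanism for counting [DNPR10].

**Linear bandits.** The $\sqrt d$ amplification of misspecification in dimension $d$ is analyzed in [LSW20]. Our shrinking procedure is an instance of regularized phased elimination, as used for kernel bandits [CKJ21, LS22]. What is new is the representation of the payoff that makes it applicable.

## 2 Stopping and Search with Bandit Feedback

### 2.1 Model

There are $n$ boxes with independent values $X_i\sim D_i$. The distributions $D_i$ are unknown and supported on $[0,1]$.

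- **Prophet inequality.** An action is a vector $\tau\in\mathbb R^n$. The payoff $Y$ is $X_i$ for the first $i$ with $X_i\ge\tau_i$, and zero if there is no such $i$. A threshold above one *skips* a box. Let $V_{n+1}=0$ and $V_i=\mathbb E\max\{X_i,V_{i+1}\}$. By backward induction, the thresholds $\tau_i=V_{i+1}$ are optimal among all stopping rules.
- **Pandora's box.** Box $i$ has a known cost $c_i\in[0,1]$. An action consists of an order and thresholds $\tau$. When box $i$ is next, the search stops if the best value so far (initially zero) is at least $\tau_i$, and opens the box otherwise. The payoff $Y$ is the best value minus the costs paid. Let $g_i(s)=\mathbb E(X_i-s)^+$ and $\sigma_i=\min\{s\ge0:g_i(s)\le c_i\}$. By [Wei79], the thresholds $\sigma$, taken in nonincreasing order with arbitrary ties, are optimal among all adaptive search rules.

### 2.2 Learner's Policies and Regret

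In round $t$, the learner picks an action $a_t$, possibly at random, and observes only its payoff on fresh values. Let $U(a)$ be the expected payoff of $a$, and let $\mathrm{OPT}=\max_aU(a)$. The regret is
$$R_T=T\cdot\mathrm{OPT}-\mathbb E\sum_{t\le T}U(a_t).$$

**Rounding.** Let $M+1$ be the smallest power of two exceeding $T$. For the upper bounds, we analyze the instance whose values are rounded down to $\mathcal X=\{0,1/M,\dots,1\}$. Any action for that instance is reproduced exactly by rounding its thresholds up to multiples of $1/M$. The true payoff then exceeds the rounded one by at most $1/T$.

The optimum decreases by at most $1/T$, since a rule for the rounded instance can resample the discarded digits. Hence rounding adds at most one to the regret. When the payoff reveals the selected value, the learner rounds that value itself.

**Concentration.** Let $\widehat m$ be the average of $N$ i.i.d. variables in $[0,1]$ with mean $m$. Hoeffding's relative entropy bound and the inequality $\mathrm{kl}(x,y)\ge(\sqrt x-\sqrt y)^2$ give
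$$\big|\sqrt{\widehat m}-\sqrt m\big|\le\sqrt{L/N}\quad\text{with probability at least }1-2e^{-L}.\tag{1}$$

**Why must thresholds be optimistic?** It is not enough that each threshold be close to the rule's own continuation value. Let $X_n=1/2$, and let every other box equal $1$ with probability $\epsilon$ and $(1/2-\epsilon)/(1-\epsilon)$ otherwise. With thresholds $1/2-\epsilon$, the value of continuing from any box is $1/2$. Yet $\mathrm{OPT}\to1$ as $n\to\infty$. Lemma 3.1 shows that errors in the *upward* direction do not accumulate in this way.

## 3 An Optimal No-Regret Algorithm for Stopping and Search

Section 3.1 describes the algorithm, and Sections 3.2 and 3.3 analyze its two procedures. Section 3.4 establishes the structure of the payoff that links them. Section 3.5 derives the regret bounds.

### 3.1 Localize and Shrink

Set
$$N=\lceil\sqrt T\rceil,\qquad \lambda=\frac{\ln(2n(M+1)^2T^2)}{N},\qquad \ell=\log_2(M+1)+1,\qquad \beta=16\ell^2\lambda\ln(e+1/\lambda).$$
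Then $1/N\le\lambda\le\beta=\widetilde O(T^{-1/2})$. The algorithm is run only when $n\beta\le1$.

> **Algorithm 1: `Localize-and-Shrink`**
>
> 1. Draw $N$ samples of each box, by accepting or opening that box alone. Let $\widehat D_i$ be the empirical distributions.
> 2. Compute a window $J_i$ for each threshold.
>    - *Prophet inequality.* Let $w=(nN)^{-1/2}$, let $u$ be the output of `Find-Thresholds`$(w,T^{-2})$, and let $J_i=[u_i-w,u_i+w]$.
>    - *Pandora's box.* Let $J_i=\{s\in[0,1]:|\sqrt{\widehat g_i(s)}-\sqrt{c_i}|\le\sqrt\lambda\}$. Discard the boxes with $J_i=\emptyset$. Always order the others by nonincreasing threshold, breaking ties by label.
> 3. Let $\mathcal A$ contain one $\tau\in\prod_iJ_i$ for each distinct rule on $\mathcal X^n$ that such vectors induce. Run `Shrink` on $\mathcal A$.

A hat always denotes a quantity computed under $\widehat D$. Notice that $|\mathcal A|\le n!\,(M+2)^n$. We call an object *known* if it is determined by the data collected in Steps 1 and 2.

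### 3.2 The `Find-Thresholds` Procedure

This subsection concerns the prophet inequality and holds for every $n$. Given thresholds $u$, let $W_i$ be their expected payoff when started at box $i$. Thus $W_{n+1}=0$ and
$$W_i=W_{i+1}+\mathbb E\big[(X_i-W_{i+1})\mathbf 1\{X_i\ge u_i\}\big].\tag{2}$$
We call $u$ *$w$-optimistic* if $W_{i+1}\le u_i\le W_{i+1}+w$ for all $i$.

**Lemma 3.1.** *If $u$ is $w$-optimistic, then $W_i\le V_i\le W_i+w$ for all $i$. In particular, $U(u)\ge\mathrm{OPT}-w$ and $|u_i-V_{i+1}|\le w$.*

*Proof.* The first inequality follows from optimality. For the second, optimism gives the pointwise bound
$$(X_i-W_{i+1}-w)^+\le(X_i-W_{i+1})\mathbf 1\{X_i\ge u_i\}.$$
By backward induction and (2),
$$V_i\le W_{i+1}+w+\mathbb E(X_i-W_{i+1}-w)^+\le W_i+w.\qquad\blacksquare$$

Algorithm 2 builds optimistic thresholds from the last box to the first. It extends a block with a constant threshold until $W$ has jumped by order $w$, and it finds the end of the block by bisection.

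The procedure needs to estimate the mean $m$ of a $[0,1]$-valued variable within $\epsilon'$, at a cost proportional to $m$. To do so, it averages $\lceil L/\epsilon'\rceil$ samples to get $\widetilde m$, sets $\bar m=2\widetilde m+2\epsilon'$, and returns the average of $\lceil9L\bar m/\epsilon'^2\rceil$ fresh samples. If (1) holds for both averages, then $m\le\bar m\le4m+6\epsilon'$. The error is then at most $2\epsilon'/3+\epsilon'/18\le\epsilon'$, and the number of samples is
$$O\big(L(m+\epsilon')/\epsilon'^2\big).\tag{3}$$

> **Algorithm 2: `Find-Thresholds`$(w,\delta)$**
>
> Set $\epsilon=w/19$, $H=\lceil\log_2(1/\epsilon)\rceil+1$, $L=\ln\frac{2(n+2)}{\epsilon\delta}$, $e_0=n+1$, and $v_0=0$. For $k=1,2,\dots$:
>
> 1. Set $t_k=v_{k-1}+18\epsilon$ and $(a,b)=(0,e_{k-1})$.
> 2. While $b-a>1$, let $j=\lfloor(a+b)/2\rfloor$. For $\lceil L/\epsilon\rceil$ rounds, play threshold $t_k$ on the boxes in $[j,e_{k-1})$ and skip the rest. If the average of $(Y-v_{k-1})^+$ exceeds $9\epsilon$, set $a=j$. Otherwise, set $b=j$.
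> 3. Set $e_k=\max\{a,1\}$ and $u_i=t_k$ for $i\in[e_k,e_{k-1})$. If $e_k=1$, return $u$.
> 4. Let $k'$ be $k$ with its lowest nonzero binary digit cleared. Playing $u$ on $[e_k,e_{k'})$ and skipping the rest, estimate $\mathbb E(Y-v_{k'})^+$ within $\epsilon/H$. Let $v_k$ be $v_{k'}$ plus this estimate.

**Lemma 3.2.** *Let $w,\delta\in(0,1]$. With probability at least $1-\delta$, Algorithm 2 returns $w$-optimistic thresholds after $O\big(w^{-2}L(\log(n+1)+H^3)\big)$ rounds.*

*Proof.* With probability at least $1-\delta$, the first $(n+2)/\epsilon$ averages computed by the algorithm satisfy (1). We work on this event, which covers all iterations $k\le1/\epsilon$.

Suppose that only the boxes in $[j,e)$ are played, all with thresholds at least $v\ge0$. Let $m=\mathbb E(Y-v)^+$, and let $\pi$ be the probability of stopping. If these thresholds are followed by $u$ from box $e$ on, the resulting value is $W_j=m+\pi v+(1-\pi)W_e$. Therefore
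$$|W_j-W_e-m|\le|v-W_e|,\qquad|W_j-v-m|\le|v-W_e|.\tag{4}$$

We prove by induction that the $v_k$ are nondecreasing, and that $|v_k-W_{e_k}|$ is at most $\epsilon/H$ times the number of ones in the binary expansion of $k$. In particular, $|v_k-W_{e_k}|\le\epsilon$.

*Bisection.* In iteration $k$, write $e=e_{k-1}$. Let $W'_j$ be the value of using $t_k$ on $[j,e)$ and $u$ afterwards. By (2), $W'_j\ge\min\{W'_{j+1},t_k\}$. Hence $j\mapsto\min\{W'_j,t_k\}$ is nonincreasing.

If Step 2 sets $b=j$, then $m\le16\epsilon$ by (1), so (4) gives $W'_j\le v_{k-1}+17\epsilon<t_k$. The inequality $W'_b<t_k$ also holds for the initial value $b=e$. By monotonicity, when the loop ends we have $W_e\le W'_j<t_k$ for all $j\in[b,e]$. Since $b\le e_k+1$, every box $i$ of the new block satisfies
$$W_{i+1}\le t_k\le W_e+19\epsilon\le W_{i+1}+w.$$
Thus the new thresholds are $w$-optimistic.

If Step 2 sets $a=j$, then $m>4\epsilon$, so $W'_j\ge W_e+3\epsilon$. Hence $W_{e_k}\ge W_{e_{k-1}}+3\epsilon$ in every iteration except possibly the last. There are therefore at most $1+1/(3\epsilon)\le1/\epsilon$ iterations.

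*Estimation.* The thresholds used in Step 4 are at least $v_{k'}$, because $v_{k'}\le\dots\le v_{k-1}$. By (4),
$$|v_k-W_{e_k}|\le|v_{k'}-W_{e_{k'}}|+\epsilon/H.$$
Since $k$ has one more binary one than $k'$, the error bound follows. Moreover, $v_k\ge W_{e_k}-\epsilon\ge W_{e_{k-1}}+2\epsilon\ge v_{k-1}$. This completes the induction.

*Number of rounds.* Step 2 takes $O(\epsilon^{-2}L\log(n+1))$ rounds overall. By (4), the mean estimated in Step 4 is at most $W_{e_k}-W_{e_{k'}}+\epsilon$. For each of the at most $H$ possible values of $k-k'$, the intervals $(k',k]$ are disjoint. These means therefore sum to at most $H+1$. By (3), Step 4 takes $O(\epsilon^{-2}LH^3)$ rounds overall. $\blacksquare$

Lemmas 3.1 and 3.2 show that an $\epsilon$-optimal stopping rule can be learned in polynomial time from $\epsilon^{-2}\,\mathrm{polylog}(n/(\epsilon\delta))$ payoffs.

### 3.3 The `Shrink` Procedure

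We first describe the errors that can be tolerated without amplification.

**Definition 3.3 (Small function).** A function $f:\mathcal A\to\mathbb R$ is *$\eta$-small* if $f(a)=\langle\psi(a),\zeta\rangle$ for a known map $\psi$ and a possibly unknown vector $\zeta$ such that $\max_a\|\psi(a)\|\cdot\|\zeta\|\le\eta$. Norms are Euclidean, and the dimension is arbitrary.

For known bounds $\eta_r$, a sum of $\eta_r$-small functions is $(\sum_r\eta_r)$-small. To see this, rescale each pair so that both squared norms are at most $\eta_r$, and concatenate.

Suppose that playing $a$ yields an independent observation in $[-B,B]$, with $B\ge1$, whose mean is within $2/T$ of
$$U(a)=f_0(a)+\langle\phi(a),\theta\rangle+f(a).\tag{5}$$
Here $f_0$ and $\phi$ are known, $\phi(a),\theta\in[-1,1]^d$, and $f$ is $\eta$-small. Normalize so that $\|\psi(a)\|\le1$ and $\|\zeta\|\le\eta$, and define
$$z(a)=\big(\phi(a),\sqrt{d/T}\,\psi(a)\big),\qquad \Gamma=\lceil d\ln(1+T)+d\rceil,$$
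$$\rho=\sqrt d+\eta\sqrt{T/d}+2+B\sqrt{2\ln(2|\mathcal A|T^3)}.$$

> **Algorithm 3: `Shrink`**
>
> Set $\mathcal A_1=\mathcal A$. For epochs $j=1,2,\dots$, until the horizon is reached:
>
> 1. Set $\Lambda=I$ and $\Delta_j=2^{1-j}\rho$.
> 2. For $4^j\Gamma$ rounds, play $a_t\in\arg\max_{a\in\mathcal A_j}z(a)^\top\Lambda^{-1}z(a)$, observe $y_t$, and add $z(a_t)z(a_t)^\top$ to $\Lambda$.
> 3. Let $\widetilde U(a)=f_0(a)+z(a)^\top\Lambda^{-1}\sum_tz(a_t)(y_t-f_0(a_t))$, where the sum is over this epoch.
> 4. Let $\mathcal A_{j+1}=\{a\in\mathcal A_j:\widetilde U(a)+2\Delta_j\ge\max_{\mathcal A_j}\widetilde U\}$.

**Lemma 3.4.** *With probability at least $1-T^{-2}$, Algorithm 3 satisfies*
$$\sum_t\Big(\max_{\mathcal A}U-U(a_t)\Big)=O(\rho\sqrt{\Gamma T})=\widetilde O\Big(d\sqrt T+\eta T+B\sqrt{dT\ln(2|\mathcal A|)}\Big).$$

*Proof.* Consider a completed epoch $j$, of length $m=4^j\Gamma\le T$. Let $\kappa^2=\max_{a\in\mathcal A_j}z(a)^\top\Lambda^{-1}z(a)$ at its end. This maximum never increases during the epoch, so the matrix determinant lemma gives $\det\Lambda\ge(1+\kappa^2)^m$.

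The determinant is at most the product of the diagonal entries, so $\det\Lambda\le(1+m)^de^{md/T}\le e^\Gamma$. It follows that $\kappa^2\le e^{4^{-j}}-1$, and hence $\kappa\le2^{1-j}$.

Let $\vartheta=(\theta,\sqrt{T/d}\,\zeta)$, so that $U=f_0+\langle z,\vartheta\rangle$. Fix $a\in\mathcal A_j$ and let $x_t=z(a)^\top\Lambda^{-1}z(a_t)$. Then $\sum_tx_t^2\le\kappa^2$ and
$$\widetilde U(a)-U(a)=-z(a)^\top\Lambda^{-1}\vartheta+\sum_tx_t\big(y_t-U(a_t)\big).$$
The first term is at most $\kappa\|\vartheta\|$ in absolute value. The biases of the $y_t$ contribute at most $2\kappa\sqrt m/T\le2\kappa$. The actions of an epoch do not depend on its observations, so Hoeffding's inequality applies to the remaining noise. A union bound shows that, with the stated probability, $|\widetilde U(a)-U(a)|\le\kappa\rho\le\Delta_j$ for all epochs and all active actions.

On this event, a best action is never discarded, and every action in $\mathcal A_{j+1}$ is $4\Delta_j$-optimal. Epoch $j\ge2$ thus costs at most $16\rho\Gamma2^j$, and it starts only if $4^{j-1}\Gamma\le T$. The first epoch costs $O(B\min\{\Gamma,T\})$. Summing proves the claim. $\blacksquare$

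### 3.4 Linearizing the Expected Payoff

We now establish (5) with $d\le n+1$ and $\eta=O(n\beta)$. Let $G_i(s)=\mathbb P(X_i\ge s)$.

**Definition 3.5 (Clean event).** The event $\mathcal E$ holds if $|\sqrt{\widehat D_i(I)}-\sqrt{D_i(I)}|\le\sqrt\lambda$ for every box $i$ and every interval $I\subseteq\mathcal X$. For the prophet inequality, $\mathcal E$ also requires the conclusion of Lemma 3.2.

By (1) and a union bound, $\mathbb P(\mathcal E)\ge1-2T^{-2}$.

**Lemma 3.6.** *Under $\mathcal E$, there are vectors $b_i,\xi,\omega$ with $\|b_i\|^2\le\beta$, $\|\xi\|^2\le e$, and $\|\omega\|^2\le2n\beta$ such that the following hold.*

1. *For all $i$ and $s$, there is a known $\alpha_i(s)$ with $G_i(s)-\widehat G_i(s)=\langle\alpha_i(s),b_i\rangle$ and $\|\alpha_i(s)\|^2\le(\widehat G_i(s)+\lambda)/2$.*
2. *For every product $Q=\prod_{i\in S}(1-G_i(s_i))$, there is a known $\Psi$, depending on $S$ and $(s_i)$, with*
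$$Q=\langle\Psi,\xi\rangle,\qquad Q-\widehat Q=\langle\Psi,\omega\rangle,\qquad\|\Psi\|^2\le\exp\Big(1-\tfrac12\sum_{i\in S}\big(\widehat G_i(s_i)+\lambda\big)\Big).$$

*Proof.* The dyadic intervals of $\mathcal X$ form $\ell$ levels, each a partition of $\mathcal X$. Every tail $\{x\in\mathcal X:x\ge s\}$ is a disjoint union of at most $\ell$ of them. For a dyadic interval $I$, let $\nu_i(I)=\widehat G_i(\min I)+\lambda$ and
$$b_{i,I}=\sqrt{2\ell/\nu_i(I)}\,\big(D_i(I)-\widehat D_i(I)\big).$$
Let $\alpha_{i,I}(s)=\sqrt{\nu_i(I)/(2\ell)}$ if $I$ appears in the decomposition of the tail at $s$, and let it be zero otherwise. This gives the identity and the norm bound in Item 1.

Under $\mathcal E$, we have $(D_i(I)-\widehat D_i(I))^2\le2\lambda(D_i(I)+\widehat D_i(I))$ and $G_i(\min I)+\lambda\le3\nu_i(I)$. Within one level, the inequality $x/y\le\ln\frac y{y-x}$ telescopes to
$$\sum_I\frac{D_i(I)}{G_i(\min I)+\lambda}\le\ln(1+1/\lambda),$$
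and the same holds with hats. Hence $\|b_i\|^2\le2\ell\cdot2\lambda\cdot\ell\cdot4\ln(1+1/\lambda)\le\beta$.

For Item 2, let $\xi=\bigotimes_i(1,b_i)$ and $\omega=\xi-\bigotimes_i(1,0)$. Since $n\beta\le1$, we have $\|\xi\|^2\le e^{n\beta}\le e$ and $\|\omega\|^2=\|\xi\|^2-1\le2n\beta$.

Let $\Psi=\bigotimes_i\Psi_i$, where $\Psi_i=(1-\widehat G_i(s_i),-\alpha_i(s_i))$ for $i\in S$ and $\Psi_i=(1,0)$ otherwise. The two identities follow by multiplying inner products. The norm bound follows from $n\lambda\le1$ and
$$\|\Psi_i\|^2\le1+\lambda-\tfrac12\big(\widehat G_i(s_i)+\lambda\big)\qquad\text{for }i\in S.\qquad\blacksquare$$

For the prophet inequality, the windows produced by `Find-Thresholds` are narrow enough that the errors can simply be added.

**Lemma 3.7.** *For the prophet inequality, under $\mathcal E$, the set $\mathcal A$ contains an optimal action, and (5) holds with $d=n+1$ and $\eta=O(n\beta)$.*

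*Proof.* The first claim follows from Lemma 3.1. Let $q_i=\prod_{k<i}(1-G_k(\tau_k))$ be the probability that $\tau$ reaches box $i$. Telescoping $q_iW_i$ and using (2) gives
$$U(\tau)=W_1+\sum_iq_i\,\mathbb E\big[(X_i-W_{i+1})(\mathbf 1\{X_i<u_i\}-\mathbf 1\{X_i<\tau_i\})\big].$$
Let $\theta_i=u_i-W_{i+1}\in[0,w]$ and $Q_i(s)=q_i(1-G_i(s))$. With oriented integrals,
$$(x-u_i)(\mathbf 1\{x<u_i\}-\mathbf 1\{x<\tau_i\})=\int_{\tau_i}^{u_i}(\mathbf 1\{x<\tau_i\}-\mathbf 1\{x<s\})\,ds.$$
Therefore
$$U(\tau)=W_1+\sum_i\theta_i\big(Q_i(u_i)-Q_i(\tau_i)\big)+\sum_i\int_{\tau_i}^{u_i}\big(Q_i(\tau_i)-Q_i(s)\big)\,ds.$$

Replacing each $Q_i$ by $\widehat Q_i$ gives the first two terms of (5), with $\theta=(W_1,\theta_1,\dots,\theta_n)$. By Lemma 3.6, this replacement changes each term of the first sum by the inner product of a known vector of norm $O(1)$ with $\theta_i\omega$. It changes each integral by the inner product of a known vector of norm $O(w)$ with $\omega$.

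All $2n$ errors are thus $O(w\sqrt{n\beta})$-small. Their sum is $\eta$-small with $\eta=O(nw\sqrt{n\beta})=O(n\sqrt{\beta/N})=O(n\beta)$. $\blacksquare$

For Pandora's box, the windows can be much wider. We compensate by using the fact that the chance of reaching a box decays exponentially with the cost already paid.

**Lemma 3.8.** *For Pandora's box, under $\mathcal E$, the set $\mathcal A$ contains an optimal action, and (5) holds with $d\le n+1$ and $\eta=O(n\beta)$. Moreover, for $B=9+2\ln(nT)$, the observation $\max\{Y,-B\}$ has mean within $2/T$ of $U$.*

*Proof.* **Step 1: the windows.** Since $g_i(s)=\int_s^1G_i$, the triangle inequality in $L^2$ gives $|\sqrt{g_i(s)}-\sqrt{\widehat g_i(s)}|\le\sqrt\lambda$ on $[0,1]$.

If $g_i(\sigma_i)=c_i$, it follows that $\sigma_i\in J_i$. Otherwise $\sigma_i=0$ and $\sqrt{\widehat g_i(0)}\le\sqrt{c_i}+\sqrt\lambda$. As $\widehat g_i$ is nonincreasing, $J_i$ then either contains $0$ or is empty. Boxes with $\sigma_i=0$ are never opened by the optimal rule, so $\mathcal A$ contains an optimal action.

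Each remaining $J_i$ is a closed interval. Let $h_i=\max J_i$, and label the boxes so that $h_1\ge h_2\ge\cdots$. Put $\gamma_i=c_i+\lambda\le2$ and $\theta_i=g_i(h_i)-c_i$. We claim that
$$\widehat G_i(s)+\lambda\ge\frac{\gamma_i}3\ \ (s\le h_i),\qquad \max\Big\{|\theta_i|,\int_{J_i}\widehat G_i\Big\}\le6\sqrt{\lambda\gamma_i},\qquad\int_{J_i}\sqrt{\widehat G_i+\lambda}\le13\sqrt\lambda.\tag{6}$$

The first bound follows from $c_i\le2\widehat g_i(h_i)+2\lambda\le2\widehat G_i(s)+2\lambda$. In the second, the integral is the change of $\widehat g_i$ across $J_i$. Both quantities thus have the form $|x^2-y^2|$ with $|x-y|\le2\sqrt\lambda$ and $x+y\le2\sqrt{c_i}+2\sqrt\lambda$. The third follows from the first two, since $\sqrt{\widehat G_i+\lambda}\le\sqrt{3/\gamma_i}\,(\widehat G_i+\lambda)$ on $J_i$.

**Step 2: an exact formula.** Let $\prec$ be the order used by $\tau$. Box $i$ is opened with probability
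$$q_i=\mathbf 1\{\tau_i>0\}\prod_{k\prec i}(1-G_k(\tau_i)).$$
Following the capped-value argument of [KWW16], the best value found equals
$$\max_i\min\{X_i,\tau_i\}+\sum_{i\text{ opened}}(X_i-\tau_i)^+.$$
Indeed, only the last opened box $j$ can have $X_j\ge\tau_j$, and in that case the maximum equals $\tau_j$. If no opened box reaches its threshold, the best value found is at least every unopened threshold, so it equals the maximum. Consequently,
$$U(\tau)=\mathbb E\max_i\min\{X_i,\tau_i\}+\sum_iq_i\big(g_i(\tau_i)-c_i\big).$$

The first term is $\int_0^1\big(1-\prod_{k:\tau_k\ge s}(1-G_k(s))\big)ds$. Let $\theta_0$ be its value at $\tau=h$, and let
$$P_i(s)=\prod_{k:\ \tau_k\ge s\ \text{ or }\ k<i}(1-G_k(s)).$$
Insert the boxes with $\tau_i<s\le h_i$ into the product one at a time, in order of label. This shows that the first term equals $\theta_0-\sum_i\int_{\tau_i}^{h_i}G_iP_i$. Since $g_i(\tau_i)-c_i=\theta_i+\int_{\tau_i}^{h_i}G_i$, we obtain
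$$U(\tau)=\theta_0+\sum_iq_i\theta_i+\sum_i\int_{\tau_i}^{h_i}G_i(s)\big(q_i-P_i(s)\big)\,ds.\tag{7}$$

**Step 3: the error is small.** Putting hats on $q_i$, $G_i$, and $P_i$ in (7) gives the first two terms of (5). Let $\Phi_i$ and $\Phi'_i(s)$ be the vectors that Lemma 3.6 assigns to $q_i$ and $P_i(s)$, with $\Phi_i=0$ if $\tau_i=0$.

For $k\prec i$ we have $\tau_i\le h_k$. For $k<i$ and $s\le h_i$ we have $s\le h_k$. By (6), it follows that $\|\Phi_i\|^2\le e\,r_i$ and $\|\Phi'_i(s)\|^2\le e\,r'_i$, where
$$r_i=\exp\Big(-\tfrac16\sum_{k\prec i}\gamma_k\Big),\qquad r'_i=\exp\Big(-\tfrac16\sum_{k<i}\gamma_k\Big).$$
Since $\gamma\le8(1-e^{-\gamma/6})$ on $[0,2]$, telescoping gives $\sum_i\gamma_ir_i\le8$ and $\sum_i\gamma_ir'_i\le8$. The error in (7) is the sum of the following three terms.

- The first is $\sum_i\theta_i\langle\Phi_i,\omega\rangle$. This is the inner product of the concatenations $(\sqrt{\gamma_i}\,\Phi_i)_i$ and $(\theta_i\omega/\sqrt{\gamma_i})_i$. Their norms are $O(1)$ and $O(\sqrt{n\lambda}\,\|\omega\|)=O(n\beta)$.
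- The second is $\big\langle\sum_i\int_{\tau_i}^{h_i}\widehat G_i(s)(\Phi_i-\Phi'_i(s))\,ds,\ \omega\big\rangle$. By (6) and Cauchy–Schwarz, the known vector has norm $O\big(\sum_i\sqrt{\lambda\gamma_i}(\sqrt{r_i}+\sqrt{r'_i})\big)=O(\sqrt{n\lambda})$.
- The third is $\sum_i\big\langle\int_{\tau_i}^{h_i}\alpha_i(s)\otimes(\Phi_i-\Phi'_i(s))\,ds,\ b_i\otimes\xi\big\rangle$. By (6), each summand is $O(\sqrt{\lambda\beta})$-small.

Each of the three terms is therefore $O(n\beta)$-small.

**Step 4: clipping.** For $\tau_k\in J_k$, we have $c_k\le2g_k(\tau_k)+8\lambda\le2G_k(\tau_k)+8\lambda$. To pay more than $B$, the search must open the first box $i$ at which the cumulative cost exceeds $B$. This has probability at most
$$\exp\Big(-\sum_{k\prec i}G_k(\tau_k)\Big)\le e^{-(B-9)/2}=\frac1{nT}.$$
As $Y\ge-n$, clipping changes the mean by at most $1/T$. Rounding contributes at most another $1/T$. $\blacksquare$

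### 3.5 Putting Everything Together

**Theorem 3.9.** *There are algorithms with regret $\widetilde O(\min\{n\sqrt T,T^{2/3}\})$ for the prophet inequality and $\widetilde O(\min\{n\sqrt T,T\})$ for Pandora's box.*

*Proof.* Suppose that $n\beta\le1$, and run Algorithm 1. Under $\mathcal E$, its first two steps take $\widetilde O(nN)$ rounds, each with regret at most two.

By Lemmas 3.7 and 3.8, Lemma 3.4 applies with $d\le n+1$, $\eta=\widetilde O(n/\sqrt T)$, $B=\widetilde O(1)$, and $\ln|\mathcal A|=\widetilde O(n)$. For Pandora's box, `Shrink` is given the clipped payoffs. The third step thus costs $\widetilde O(n\sqrt T)$. The failure events have probability at most $3T^{-2}$ and contribute $O(n/T)$. Hence $R_T=\widetilde O(n\sqrt T)$.

If $n\beta>1$, then $T=\widetilde O(n\sqrt T)$. Regret at most $T$ is achieved by any policy for the prophet inequality, and by opening no box in Pandora's problem.

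Finally, for the prophet inequality, one can run `Find-Thresholds`$(T^{-1/3},T^{-2})$ and commit to its output. By Lemmas 3.1 and 3.2, this has regret $\widetilde O(T^{2/3})$ for every $n$. The learner uses whichever algorithm has the better bound. $\blacksquare$

## 4 On the Optimality of the Regret Bounds

Both lower bounds use Assouad's method, with instances indexed by $s\in\{\pm1\}^m$. Let $s^k$ be $s$ with its $k$-th sign flipped, and let $P_s^a$ be the law of the payoff of action $a$. Let $R$ be the learner's regret averaged over a uniform $s$, and define
$$\mathcal K=\frac1m\,\mathbb E\sum_{t\le T}\sum_{k\le m}\mathrm{KL}\big(P_s^{a_t}\,\|\,P_{s^k}^{a_t}\big).$$
The expectation is over $s$ and the interaction in instance $s$.

**Lemma 4.1.** *Suppose that each action determines a guess of $s$, and that its one-round regret is at least $\Delta E/m$ when the guess has $E$ wrong signs. If $\mathcal K\le1/2$, then $R\ge\Delta T/4$.*

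*Proof.* By the chain rule, $\mathcal K$ is the average divergence between the laws of the histories under $s$ and $s^k$. By the Pinsker and Jensen inequalities, their average total variation distance is at most $1/2$. In every round, the expected fraction of wrong signs is thus at least $1/4$. $\blacksquare$

**Theorem 4.2.** *For $n\ge3$, every learner has regret $\Omega(\min\{n\sqrt T,T^{2/3}\})$ on some prophet inequality instance.*

*Proof.* Let $m=\min\{\lfloor n/3\rfloor,\lfloor T^{1/6}\rfloor\}$, $p=1/(16m)$, and $\epsilon=c_0m/\sqrt T$, for a small constant $c_0\le1/64$. Then $\epsilon\le p/4$. Put
$$\rho_k=1+s_k\epsilon,\qquad a_k=1-(1-p)^{2(m-k)+1}\in(0,1/8).$$
The instance has $m$ consecutive triples $(A_k,B_k,C_k)$, followed by boxes that are always zero. Each box in a triple takes one nonzero value:

| Box | Nonzero value | Probability |
|---|---|---|
| $A_k$ | $1$ | $1-(1-p)\rho_k$ |
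| $B_k$ | $a_k$ | $p/\rho_k$ |
| $C_k$ | $1$ | $1-(1-p)/\rho_k$ |

All these probabilities lie in $[p/2,2p]$. Hence all boxes are zero with probability at least $1/2$, and $V_i\le1/2$ for all $i$.

Every action is equivalent to a set $S$ of boxes, with payoff equal to the first nonzero value in $S$, or zero if there is none. Indeed, a nonpositive threshold just removes all later boxes from $S$. Call triple $k$ *regular* if $A_k,C_k\in S$, and let $I$ be the number of irregular triples.

**Regret of an action.** Let $W$ denote the continuation values of the rule that accepts only ones. Its value after $B_k$ is
$$1-\frac{1-a_k}{\rho_k}=a_k+s_k\epsilon\,\frac{1-a_k}{\rho_k},\qquad\text{where }\ \frac{1-a_k}{\rho_k}\in[0.8,1.1].$$
We have $V_i-W_i\le(V_{i+1}-W_{i+1})+(\mathbb E\max\{X_i,W_{i+1}\}-W_i)$. The last term is at most $2p\cdot1.1\epsilon$ at a box $B_k$, and it is zero at every other box. Therefore $0\le V_i-W_i\le0.14\epsilon$.

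It follows that accepting $a_k$ is optimal exactly when $s_k=-1$, with a margin of at least $\epsilon/2$. Accepting a one is always optimal, with a margin of at least $1/2$.

Let $S$ guess $s_k=-1$ if and only if $B_k\in S$. By telescoping, the regret of $S$ is the sum, over its wrong decisions, of the margin times the probability of reaching that box and finding it nonzero. This probability is at least $p/4$, so
$$\mathrm{OPT}-U(S)\ge\frac{I+\epsilon E}{128m}.\tag{8}$$

**Information in an action.** Fix $k$. The payoff law can be written as
$$P_s^S=P^<+r\,\big(\pi_1\delta_1+\pi_2\delta_{a_k}+\pi_0P^>\big).$$
Here $P^<$ accounts for stopping before triple $k$, $r$ is the probability of reaching that triple, and $P^>$ is the payoff law after passing it. Only $\pi_0,\pi_1,\pi_2$ depend on $s_k$. Let primes denote their values under $s^k$. Bounding KL by $\chi^2$ gives
$$\mathrm{KL}(P_s^S\|P_{s^k}^S)\le3\left[\frac{(\pi_1-\pi_1')^2}{P_{s^k}^S(1)}+\frac{(\pi_2-\pi_2')^2}{\pi_2'}+\frac{(\pi_0-\pi_0')^2}{\pi_0'}\right],$$
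with the convention $0/0=0$.

Let $H\ge m-I$ be the number of triples with $A_k\in S$ or $C_k\in S$. The first term vanishes for all other triples. Moreover, $P_{s^k}^S(1)\ge Hp/4$ and $\pi_0'\ge1/2$.

For a regular triple,
$$\pi_2=p(1-p)\mathbf 1\{B_k\in S\},\qquad\pi_0=(1-p)^2\big(1-\mathbf 1\{B_k\in S\}\,p/\rho_k\big).$$
Thus $\pi_2$ does not depend on $s_k$, while $\pi_0$ and $\pi_1$ change by $O(p\epsilon)$. There are at most $H$ regular triples, so together they contribute $O(\epsilon^2/m)$.

For an irregular triple, $\pi_0$ and $\pi_2$ change by factors $1\pm O(\epsilon)$, so $\pi_1$ changes by $O(\epsilon)$. These triples contribute $O\big(\epsilon^2(I+m\min\{I,H\}/H)\big)$. This is $O(\epsilon^2I)$, because $m\le I+H$. Hence, for an absolute constant $C$,
$$\sum_k\mathrm{KL}(P_s^S\|P_{s^k}^S)\le C\epsilon^2(1/m+I).$$

**Conclusion.** By (8), $\mathcal K\le C\epsilon^2(T/m^2+128R)$. If $R\ge m\sqrt T$, we are done. Otherwise, $m^3\le\sqrt T$ gives $\mathcal K\le129Cc_0^2$, which is at most $1/2$ for small $c_0$. Lemma 4.1 then yields $R\ge\epsilon T/512=\Omega(m\sqrt T)$. $\blacksquare$

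In this construction, the sign $s_k$ moves probability between two boxes whose payoffs look identical. The learner can expose the sign by skipping one of them, but doing so for all signs costs order $\epsilon^{-2}$ regret. This option becomes worthwhile around $n=T^{1/6}$, where the two rates meet.

**Theorem 4.3.** *Every learner has regret $\Omega(\min\{n\sqrt T,T\})$ on some Pandora's box instance. If $T\ge n^6$, the bound $\Omega(n\sqrt T)$ also holds for learners that may play arbitrary adaptive search rules.*

*Proof.* Let $m=n$, $p=1/(4n)$, and $\epsilon=c_0\min\{1,n/\sqrt T\}$, for a small constant $c_0\le1/2$. Box $k$ is a *hit* with probability $p_k=p(1+s_k\epsilon)$. A hit has a value uniform on $[1/2,1]$, and otherwise the value is zero. Every box costs $c=3p/4$. With probability at least $1/2$, no box is a hit.

By conditioning on the learner's randomness, we may assume that each search rule is deterministic. Such a rule opens a fixed sequence $S$ of boxes for as long as it sees zeros. Let it guess $s_k=1$ if and only if $k\in S$. Let $K$ be the number of boxes it opens after the first hit, with $K=0$ if it finds none.

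**Regret of a rule.** Opening box $k$ before any hit has expected net gain $s_k\mu$, where $\mu=3p\epsilon/4$. Opening it after a hit has expected net gain at most $p_k/4-c\le-p/4$.

Compare with the rule that opens the boxes with $s_k=1$ until the first hit. That rule reaches its $j$-th box with probability $(1-p-p\epsilon)^{j-1}\ge1/2$. The $j$-th positive box of $S$ is reached before any hit with at most this probability. Each negative box of $S$ is reached before any hit with probability at least $1/2$. Therefore
$$\mathrm{OPT}-U\ge\frac{3\epsilon}{32}\cdot\frac En+\frac p4\,\mathbb EK.\tag{9}$$

**Information in a rule.** Let $O_k$ be the event that box $k$ is opened and is a hit. Let $Z$ be the number of opened hits. Revealing $Z$ along with $Y$ can only increase divergences. The likelihood ratio of $(Y,Z)$ under $s^k$ against $s$ is
$$\mathcal L_k=1-\frac{2ps_k\epsilon}{p_k(1-p_k)}\Big(\mathbb P_s(k\text{ is a hit}\mid Y,Z)-p_k\Big)\ge\frac13.$$
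The divergence is thus at most $3\,\mathbb E_s(\mathcal L_k-1)^2$.

An unopened box is a hit with conditional probability $p_k$. The expression in parentheses therefore lies between $-p_k$ and $\mathbb P_s(O_k\mid Y,Z)$. It follows that
$$\sum_k\mathrm{KL}(P_s\|P_{s^k})=O\big(\epsilon^2(p+J)\big),\qquad J=\sum_k\mathbb E_s\big[\mathbb P_s(O_k\mid Y,Z)^2\big].$$

For $z\ge1$, let $f_z$ be the density of $Y$ restricted to $\{Z=z\}$, and let $f_{k,z}$ be its density restricted to $O_k\cap\{Z=z\}$. Both are supported in $[0,1]$, and $\sum_kf_{k,z}=zf_z$. Hence
$$J=\sum_{z\ge1}\int\frac{\sum_kf_{k,z}^2}{f_z}\le\sum_{z\ge1}z\int\max_kf_{k,z}.\tag{10}$$

**Threshold rules.** Fix all values except $X_j$. The number of opened boxes is nonincreasing in $X_j$. Thus $X_j$ minus the total cost is an injective, piecewise translation of $X_j$. Given that $j$ is a hit, this quantity has density at most two.

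Sum over the at most $n^{z-1}$ possible sets of opened hits containing $k$, and over the $z$ choices of the best hit $j$. This gives
$$f_{k,z}\le n^{z-1}(2p)^z\cdot2z=4pz\,2^{1-z}.$$
By (10), $J=O(p)$, so $\mathcal K=O(\epsilon^2T/n^2)=O(c_0^2)$. For small $c_0$, Lemma 4.1 and (9) give $R=\Omega(\epsilon T)$. This proves the first claim.

**Arbitrary rules.** Since $f_{k,z}\le f_z$, the terms of (10) with $z\ge2$ sum to at most
$$\mathbb E[Z\,\mathbf 1\{Z\ge2\}]\le2\,\mathbb E(Z-1)^+\le4p\,\mathbb EK.$$

For $z=1$ and $k\in S$, let $K_k(x)$ be the value of $K$ when $X_k=x\in[1/2,1]$ and all other boxes are zero. On $O_k\cap\{Z=1\}$, the payoff is $x-cK_k(x)$ minus a constant depending only on $k$. Let $m_k(y)$ be the number of values $x$ that give payoff $y$. Then $f_{k,1}(y)\le4p\,m_k(y)$.

These values of $x$ have distinct $K_k(x)$, so $m_k(y)\le1+\big(2\sum_{x\mapsto y}K_k(x)\big)^{1/2}$. Also, box $k$ is the only hit with probability at least $p/4$, so $\mathbb EK\ge\frac p2\sum_k\int K_k(x)\,dx$. By Cauchy–Schwarz,
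$$\int\max_kf_{k,1}\le4p\Big(1+\Big(2\sum_k\int K_k(x)\,dx\Big)^{1/2}\Big)\le4p+8\sqrt{p\,\mathbb EK}.$$

As $p\,\mathbb EK\le1/4$, we obtain $J=O(p+\sqrt{p\,\mathbb EK})$. By (9) and Jensen's inequality,
$$\mathcal K=O\Big(\frac{\epsilon^2}n\Big(\frac Tn+\sqrt{TR}\Big)\Big)=O\Big(c_0^2\big(1+n\sqrt{R/T}\big)\Big).$$
Suppose that $T\ge n^6$. Either $R\ge n\sqrt T$, or $n\sqrt{R/T}\le1$. In the latter case, $\mathcal K\le1/2$ for small $c_0$, and Lemma 4.1 gives $R=\Omega(n\sqrt T)$. $\blacksquare$

Theorems 3.9, 4.2, and 4.3 together prove Theorem 1.1. They also quantify the value of observing the inspected boxes. For $T\ge n^6$, and up to logarithms, restricting the learner to its payoff multiplies the minimax regret by $n$ for the prophet inequality and by $\sqrt n$ for Pandora's box, relative to the rates of [Wan26] and [LCW+25].
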